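# The end point of the Mott–Mott transition for ultracold atoms in a BEC vortex lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosonic impurities bound to the vortex lattice of a condensate, described by a triangular-lattice Bose-Hubbard model with hopping $J$, repulsion $U$ and nearest-neighbor attraction $V$. Monte Carlo and Gutzwiller calculations indicate that the Mott insulators with fillings $g$ and $g+1$ touch along a line ending in a triple point. We analyze this region rigorously for small $J/U$ and $V/U$, with any ratio $V/J$ and no occupation cutoff. The direct transition occurs if and only if $V\ge V_c$, where $V_c=2(g+1)J+(7g^2+24g+16)J^2/U+\dots$ is an analytic curve. Contrary to the Gutzwiller picture, the lower insulator is still gapped at the end point. Beyond it, that insulator gives way to a dense liquid, whose equation of state we obtain with controlled errors. For the vacuum we also find, at every $J/U$, the exact threshold for the binding of any number of atoms.

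## I. Introduction

Mixtures of ultracold gases allow one species to act as a crystal for another. A rotating Bose-Einstein condensate (BEC) forms a triangular array of vortices, whose vibrations are the Tkachenko modes [1]. Impurity atoms are dressed by these modes [2], and when they are trapped in the vortex cores they realize a Hubbard model [3].

Chaviguri, Comparin, Bagnato and Caracanhas [4] derived from this setup an extended Bose-Hubbard (EBH) model with a nearest-neighbor attraction. Their Monte Carlo data show direct transitions between Mott insulators (MI) at small hopping. Chaviguri, Comparin, Di Liberto and Caracanhas [5] added a density-dependent hopping and used a Gutzwiller ansatz. They found an MI–MI line at constant chemical potential, ending at a triple point from which two continuous MI–superfluid lines emerge. For ordinary hopping their triple point is $V=2(g+1)J$.

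The usual controlled methods do not settle what happens there. Strong-coupling series [6] give the energy of one particle or hole, but do not decide whether that excitation drives the transition. Quantum Pirogov-Sinai theory [7] needs the hopping to be much smaller than the domain-wall energy, that is, $J\ll V$. Ref. [8] establishes a Mott boundary to lowest order, in a hard-core model.

Here we prove a necessary and sufficient condition for the direct transition, valid to all orders at strong coupling. We also show that the triple point splits into two distinct points. Between them, one MI boundary is not given by the closing of the particle gap.

Section II defines the model, and Sec. III treats the vacuum at arbitrary coupling. Section IV reduces the Hamiltonian to a ferromagnet, from which Sec. V derives the phase diagram. Sections VI and VII discuss experiments and open questions. Two appendices prove the reduction.

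## II. Physical model

On a periodic $L\times L$ triangular lattice with $M=L^2$ sites, we take

$$
H=-J\sum_{\langle ij\rangle}[1+\lambda(n_i+n_j)](b_i^\dagger b_j+b_j^\dagger b_i)+\frac U2\sum_i n_i(n_i-1)-V\sum_{\langle ij\rangle}n_in_j ,
\tag{1}
$$

with each bond counted once. The couplings $J>0$, $U>0$ and $V\ge0$ already include the dressing by the lattice modes. The model of Ref. [4] has $\lambda=0$, and that of Ref. [5] has $\lambda\ge0$. We assume $6V+24\lambda J<U$, which ensures stability.

Let $E(N)$ be the lowest energy with $N$ atoms. By the Perron-Frobenius theorem, the corresponding state is unique and translation invariant. At chemical potential $\mu$, ground states minimize $E(N)-\mu N$. We write $\rho(\mu)$ for any limit point of $N/M$ as $L\to\infty$. It is nondecreasing in $\mu$.

For a fixed integer $g\ge0$, define

$$
\mu_*=\frac{E(gM+M)-E(gM)}{M},\qquad
\begin{aligned}\mu_p&=E(gM+1)-E(gM),\\ \mu_h&=E(gM+M)-E(gM+M-1).\end{aligned}
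\tag{2}
$$

The two insulators are degenerate at $\mu_*$. The particle gap of the lower one closes at $\mu_p$, and the hole gap of the upper one closes at $\mu_h$. We set

$$
a_p=\frac{\mu_p-\mu_*}{6},\qquad a_h=\frac{\mu_*-\mu_h}{6},\qquad \delta=a_p-a_h .
\tag{3}
$$

## III. Boundary of the vacuum

In this section $\lambda=0$ and $J/U$ is arbitrary. Two atoms are known to bind when $V$ exceeds [10]

$$
V_0=\frac{2JU}{U+12J}.
\tag{4}
$$

We show that no larger cluster, and no bulk phase, binds earlier.

Put $u=U/12J$ and $B_n=n[1+(n-1)u]$. Then $H+6JN=\sum_{\langle ij\rangle}H_{ij}$, with

$$
H_{ij}=-J(b_i^\dagger b_j+b_j^\dagger b_i)+J(B_{n_i}+B_{n_j})-Vn_in_j .
$$

We use Barta's method [11] with the positive function $\Phi(\mathbf n)=\prod_i\phi(n_i)$, where $\phi(0)=1$ and $\phi(n)=\sqrt n\,\phi(n-1)/B_n$. On a bond with occupations $n$ and $m$, the local energy $H_{ij}\Phi/\Phi$ is

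$$
e_{nm}=Ju\,nm\left[\frac{1+(n-1)u}{1+mu}+\frac{1+(m-1)u}{1+nu}\right]-Vnm .
$$

For $n,m\ge1$, the product of the two fractions is $\theta_n\theta_m$, where $\theta_n=1-u/(1+nu)\ge1/(1+u)$. The arithmetic-geometric mean inequality gives $e_{nm}\ge(V_0-V)nm$. Equality holds for $n=m=1$, and the inequality is strict for $n=2$, $m=1$. For any state $\psi=F\Phi$,

$$
\langle\psi|H_{ij}|\psi\rangle=\sum_{\mathbf n}e_{n_in_j}|\psi(\mathbf n)|^2+\frac12\sum_{\mathbf n\ne\mathbf n'}|\langle\mathbf n|H_{ij}|\mathbf n'\rangle|\,\Phi(\mathbf n)\Phi(\mathbf n')\,|F(\mathbf n)-F(\mathbf n')|^2 .
\tag{5}
$$

For $V\le V_0$, every $H_{ij}$ is therefore nonnegative, and $E(N)\ge-6JN$ for all $N$. Widely separated slow atoms approach this bound, so the vacuum ends exactly at $\mu=-6J$.

This transition is continuous. Sum $H_{ij}$ over the bonds of an $\ell\times\ell$ patch holding $N_X$ atoms. By Eq. (5), a zero mode needs $F$ constant and all $e_{nm}$ zero, which is impossible for $N_X\ge3$. The sum also grows quadratically in $N_X$, so it is at least $c_\ell(N_X-2)$ with $c_\ell>0$. Averaging over patches in a ground state at $\mu=-6J+t$ gives $(c_\ell-t)\rho\le2c_\ell/\ell^2$. Letting $t\downarrow0$ and then $\ell\to\infty$ gives $\rho\to0$.

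For $V>V_0$, take two atoms. Let $F=1$ at separations up to one lattice spacing, and let it fall logarithmically to zero at separation $R$. Summed over bonds, the first term of Eq. (5) is negative and independent of $R$, while the second is $O(1/\ln R)$ per site. The pair binds. A dilute array of pairs then destabilizes the vacuum at some $\mu<-6J$.

## IV. Effective ferromagnet

In Secs. IV and V and the appendices, we set $U=1$ and $\varepsilon=J+V$. Positive constants $c,C$ depend only on $g$ and $\lambda$. Define

$$
h_i=\tfrac12(n_i-g)(n_i-g-1),\qquad H_0=\sum_ih_i ,
$$

and let $s_i=1$ if $n_i>g$ and $s_i=0$ otherwise. Then $|n_i-g-s_i|\le h_i$. We call a configuration *low* if all its occupations are $g$ or $g+1$.

Let $P_{ij}$ exchange the states of two sites, and put $K=\sum_{\langle ij\rangle}(1-P_{ij})\ge0$. Let $T_k$ count the elementary triangles with exactly $k$ sites having $s_i=1$. Then

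$$
\sum_kT_k=2M,\qquad \sum_k kT_k=6\sum_is_i,\qquad T_1+T_2=\sum_{\langle ij\rangle}(s_i-s_j)^2 .
\tag{6}
$$

Four hopping amplitudes act on a low bond:

$$
\begin{aligned}
(g,g+1)&\to(g+1,g): &\tau&=J[1+(2g+1)\lambda]\,(g+1),\\
(g,g)&\to(g+1,g-1): &\alpha&=J[1+2g\lambda]\sqrt{g(g+1)},\\
(g+1,g+1)&\to(g+2,g): &\beta&=J[1+(2g+2)\lambda]\sqrt{(g+1)(g+2)},\\
(g+1,g)&\to(g+2,g-1): &\gamma&=J[1+(2g+1)\lambda]\sqrt{g(g+2)}.
\end{aligned}
$$

Projected on low configurations, $H$ becomes the XXZ ferromagnet $\tau K+(V/2-\tau)(T_1+T_2)$, up to an affine function of $N$ [12]. Its isotropic point $V=2\tau$ is the triple point of Ref. [5]. All densities between $g$ and $g+1$ are degenerate there, so higher orders decide the phase diagram.

The appendices prove the following exact version of this mapping. For $\varepsilon\le\varepsilon_0(g,\lambda)$ and all large $L$, there is an orthogonal transformation $\mathcal U$, commuting with $N$ and with translations, such that

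$$
\mathcal U^{T}H\,\mathcal U=E(gM)+\mu_*(N-gM)+H_0+\tau K+a_pT_1+a_hT_2+\mathcal R ,
\tag{7}
$$

$$
\pm\mathcal R\le C\varepsilon H_0+\left(\frac\tau2+C\varepsilon^3\right)K+C\varepsilon^3\,T_k\qquad\text{for each of }k=1,2 .
\tag{8}
$$

The coefficients in Eq. (7) are the exact quantities (2) and (3). They converge as $L\to\infty$ to analytic functions of $(J,V)$ near the origin, which we denote by the same symbols. The bound (8) has no additive error proportional to $M$, and this is what allows exact statements about plateaus.

To compute the coefficients we use the states

$$
\Psi_x=\bigotimes_i\left(\sqrt{1-x}\,|g\rangle+\sqrt x\,|g+1\rangle\right),\qquad 0\le x\le1 .
$$

A hop out of the low space creates one site with $g-1$ atoms, one site with $g+2$ atoms, or both. The energy denominators are $1$, $1$ and $2$. In the first two cases six neighbors contribute coherently. For example, the first has squared amplitude $\alpha^2(1-x)[6(1-x)+30x(1-x)]$. The second-order energy per site is thus

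$$
e_2(x)=-6\left[\alpha^2(1-x)^2(1+5x)+\beta^2x^2(6-5x)+\tfrac12\gamma^2x(1-x)\right].
\tag{9}
$$

Subtracting the chord through $x=0$ and $x=1$ leaves $-6x(1-x)[\alpha^2(4-5x)+\beta^2(5x-1)+\gamma^2/2]$. Appendix B shows that this is the second-order part of

$$
f(x)=6a_p\,x(1-x)^2+6a_h\,x^2(1-x).
\tag{10}
$$

Hence, with errors $O(\varepsilon^3)$,

$$
\begin{aligned}
a_p&=\tfrac V2-\tau-\left(4\alpha^2-\beta^2+\tfrac12\gamma^2\right), &\delta&=5(\beta^2-\alpha^2),\\
a_h&=\tfrac V2-\tau-\left(4\beta^2-\alpha^2+\tfrac12\gamma^2\right), &\mu_*&=g-3(2g+1)V-6(\beta^2-\alpha^2).
\end{aligned}
\tag{11}
$$

At $V=\lambda=0$ these agree with the known particle and hole energies [6].

By analyticity, $\partial_Va_p$ and $\partial_Va_h$ equal $\frac12+O(\varepsilon^2)$. The equations $a_h=0$ and $a_h=2a_p$ therefore define unique analytic curves, respectively

$$
\begin{aligned}
V_c&=2\tau+8\beta^2-2\alpha^2+\gamma^2+O(J^3),\\
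V_t&=2\tau+18\alpha^2-12\beta^2+\gamma^2+O(J^3).
\end{aligned}
\tag{12}
$$

Since $\beta>\alpha$, we have $V_t<V_c$. For the model of Ref. [4], with $U$ restored,

$$
\begin{aligned}
V_c&=2(g+1)J+(7g^2+24g+16)\,J^2/U+O(J^3/U^2),\\
V_t&=2(g+1)J+(7g^2-16g-24)\,J^2/U+O(J^3/U^2).
\end{aligned}
\tag{13}
$$

For $g=0$, the second line matches the expansion of Eq. (4), which was derived independently.

## V. Extended Bose-Hubbard phase diagram

Let $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ decreased if necessary, and let $|\mu-\mu_*|\le2/3$. These windows overlap for consecutive $g$. Write $\mu_e=\sup\{\mu:\rho(\mu)\le g\}$ for the upper edge of the lower plateau. Our main result has four parts.

**(a)** If $V\ge V_c$, then $\rho=g$ for $\mu<\mu_*$ and $\rho=g+1$ for $\mu>\mu_*$.

**(b)** If $V<V_c$, the plateau $\rho=g+1$ begins exactly at $\mu_h$, and $\rho$ is continuous there. In particular there is no direct transition.

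**(c)** If $V\le V_t-C\varepsilon^3$, then $\mu_e=\mu_p$ and $\rho$ is continuous there. If $V_t+C\varepsilon^3\le V\le V_c$, then $\mu_e<\mu_p$.

**(d)** For $V_t\le V\le V_c$, put

$$
x_*=\frac{2a_p-a_h}{2\delta}=\frac{V-V_t}{V_c-V_t}+O(\varepsilon),\qquad 0\le x_*\le1 .
$$

The grand potential per site, measured from the lower insulator, is $\min_{0\le x\le1}[f(x)-(\mu-\mu_*)x]+O(\varepsilon^{5/2})$. Moreover,

$$
\mu_e=\mu_p-6\delta x_*^2+O(\varepsilon^{5/2}),\qquad
\rho(\mu_e+2\varepsilon^{9/4})\ge g+x_*-C\varepsilon^{1/4}.
\tag{14}
$$

If $x_*\ge C\varepsilon^{1/4}$, then at $\mu_e$ it costs at least $\delta x_*^2q$ to add $q$ atoms to the insulator, for every $1\le q\le x_*/(4\sqrt\varepsilon)$.

### Two bounds

Put $\nu=\mu-\mu_*$ and $G=\mathcal U^T(H-\mu N)\,\mathcal U-E(gM)+\mu gM$. Suppose first that $V\le3\tau$, so that $\tau\ge c\varepsilon$ and $\delta\ge c\varepsilon^2$. This covers all $V\le V_c$. Equations (6)–(8), with $|n_i-g-s_i|\le h_i$, give for either $k=1$ or $k=2$

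$$
G\ge\tfrac14H_0+\tfrac\tau4K+\left(a_p-\tfrac\nu6\right)T_1+\left(a_h-\tfrac\nu3\right)T_2-\tfrac\nu2T_3-C\varepsilon^3T_k .
\tag{15}
$$

Equivalently,

$$
G+\nu M\ge\tfrac14H_0+\tfrac\tau4K+\tfrac\nu2T_0+\left(a_p+\tfrac\nu3\right)T_1+\left(a_h+\tfrac\nu6\right)T_2-C\varepsilon^3T_k .
\tag{16}
$$

In the other direction, $H_0$ and $K$ annihilate $\Psi_x$. Choosing the better value of $k$ in Eq. (8) gives

$$
M^{-1}\langle\Psi_x|G|\Psi_x\rangle=f(x)-\nu x+O\!\left(\varepsilon^3x^2(1-x)^2\right).
\tag{17}
$$

### Direct transition

For $V\ge V_c$ we have $a_h\ge0$ and $a_p\ge\delta$. Take $k=1$, fix $\nu\ne0$ and let $L$ be large. If $\nu<0$, all net coefficients in Eq. (15) are positive, so $\Psi_0$ is the unique ground state of $G$. If $\nu>0$, Eq. (16) gives the same conclusion for $\Psi_1$. In both cases the gap is uniform in $L$.

If $V>3\tau$, then $a_p,a_h\ge c\varepsilon$. The term $C\varepsilon^3K$ in Eq. (8) can be absorbed using $K\le2(T_1+T_2)+12H_0$, and the same argument applies. This proves (a).

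### Continuous boundaries

For $V<V_c$ we have $a_h<0$, and $\mu_h$ corresponds to $\nu=6|a_h|$. At this value, Eq. (16) becomes

$$
G+\nu M\ge\tfrac14H_0+\tfrac\tau4K+3|a_h|\,T_0+\tfrac\delta2T_1 .
\tag{18}
$$

For larger $\nu$ the coefficient of $T_2$ is also positive, so $\rho=g+1$. For smaller $\nu$, Eq. (17) with $x$ close to $1$ lies below the energy of $\Psi_1$ by an extensive amount. Together with Eq. (18), this forces $\rho<g+1$.

In a ground state at $\mu_h-t$, the left side of Eq. (18) has expectation at most $t(g+1)M$. Thus $H_0$, $K$ and $T_0+T_1$ are $O(t)$ per site, at fixed couplings. Apply Eq. (B1) to an $\ell\times\ell$ patch, with $Y$ the indicator that a triangle has at least two sites with $s_i=0$. Except with probability $O(t)$, the patch has at most one such site. Therefore $\liminf_{t\downarrow0}\rho\ge g+1-\ell^{-2}$ for every $\ell$. This proves (b).

If $V\le V_t-C'\varepsilon^3$ with $C'$ large, then $a_h-2a_p>C\varepsilon^3$ and $a_p<0$. At $\mu_p$, where $\nu=6a_p$, Eq. (15) with $k=2$ bounds $G$ below by a positive combination of $H_0$, $K$, $T_2$ and $T_3$. The preceding argument then applies with particles and holes exchanged.

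If instead $V\ge V_t+C'\varepsilon^3$, Eq. (17) at $\nu=6a_p$ equals

$$
x^2\left[6(a_h-2a_p)+6\delta x+O(\varepsilon^3)\right].
$$

This is negative for some small $x$, and remains negative at slightly smaller $\nu$. Hence $\mu_e<\mu_p$, which proves (c).

### The liquid

For $V_t\le V\le V_c$, both $a_p$ and $a_h$ are $O(\varepsilon^2)$. We use a version of the one-block estimate of hydrodynamic limits [13].

Let $\psi$ be a normalized translation-invariant state. Put $\bar s=\langle s_i\rangle$, $\bar h=\langle h_i\rangle$ and $\bar K=\langle K\rangle/M$. Let $F_\Delta$ be the contribution of a triangle $\Delta$ to $a_pT_1+a_hT_2$. Choose an $\ell\times\ell$ patch containing $\Delta$, and let $m$ be the mean of $s_i$ over it.

A permutation $\pi$ made of at most $C\ell$ bond exchanges carries $\Delta$ to any three distinct sites $\Delta'$ of the patch. Since $\|(1-P_{ij})\psi\|^2\le2\bar K$, we have $\|\pi\psi-\psi\|\le C\ell\bar K^{1/2}$. Also $\|F_{\Delta'}\psi\|\le C\varepsilon^2\bar s^{1/2}$, because $F$ vanishes when all three $s_i$ do. Thus

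$$
|\langle F_{\Delta'}\rangle-\langle F_\Delta\rangle|\le C\varepsilon^2\ell\,(\bar K\bar s)^{1/2}\le\tfrac\tau8\bar K+C\varepsilon^3\ell^2\bar s .
$$

The average of $F_{\Delta'}$ over $\Delta'$ is $f(m)/2+O(\varepsilon^2m/\ell^2)$. There are two triangles per site, and $T_k\le6\sum_i s_i$. With $\ell=\lceil\varepsilon^{-1/4}\rceil$, Eq. (15) yields

$$
M^{-1}\langle G\rangle\ge\tfrac14\bar h+\langle f(m)-\nu m\rangle-C\varepsilon^{5/2}\bar s .
\tag{19}
$$

Equations (17) and (19) give the grand potential in (d). Next, write

$$
f(x)-\nu x=6\delta\,x(x-x_*)^2+(\nu_c-\nu)x,\qquad \nu_c=6a_p-6\delta x_*^2 .
\tag{20}
$$

A ground state has $\langle G\rangle\le0$. For $\nu<\nu_c-C\varepsilon^{5/2}$, Eq. (19) then forces $\bar s=\bar h=0$. For $\nu>\nu_c+C\varepsilon^3$, Eq. (17) is negative at some $x>0$ near $x_*$. This locates $\mu_e$.

At $\nu=\nu_c+t$, comparison with $\Psi_{x_*}$ gives $\bar h/4-t\bar s\le-tx_*+C\varepsilon^{5/2}$. The density is at least $g+\bar s-\bar h$. Taking $t=\varepsilon^{9/4}$ completes the proof of Eq. (14).

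Finally, take the lowest state with $N=gM+q$ and $q\le x_*\ell^2/4$. Put $S=\sum_is_i$, so that $|S-q|\le H_0$. A configuration with $H_0\le q$ has $S\le2q$, and hence $m\le x_*/2$ in every patch. Any other configuration has $S\le2H_0$. Summing over all translates of the patch,

$$
\sum m(m-x_*)^2\ge\tfrac14x_*^2(S-2H_0).
$$

At $\mu_e$, and for $x_*\ge C\varepsilon^{1/4}$, Eqs. (19) and (20) now give $\langle G\rangle\ge\delta x_*^2\langle S+H_0\rangle\ge\delta x_*^2q$. This proves (d).

The resulting picture is simplest in the limit $\varepsilon\to0$, with $V-2\tau$ and $\nu$ measured in units of $J^2$. The first-order line continues past $V_c$ as a transition from filling $g$ to a compressible liquid of density $g+x_*$. The jump falls linearly from one at $V_c$ to zero at $V_t$. In this limit $V_c$ is a critical end point and $V_t$ is a tricritical point.

## VI. Experimental considerations

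For $\lambda=0$, Eq. (11) shows that the MI–MI line bends by $-12(g+1)J^2/U$ in chemical potential. At its end, the lower insulator retains a particle gap $6\delta\simeq60(g+1)J^2/U$.

Within the local density approximation, the three regimes give different profiles in a trap. For $V>V_c$, neighboring Mott shells meet in a unit step. For $V_t<V<V_c$, a step of height close to $x_*$ is followed by a gradual rise to $g+1$. Below $V_t$, both plateau edges are continuous.

The simulations of Ref. [4] use $V/U=0.08$. Truncating Eq. (13) at second order puts the end points for $g=0,1,2$ at $J/U\approx0.032$, $0.017$ and $0.011$. The formula of Ref. [5] gives $0.040$, $0.020$ and $0.013$. Our three values are extrapolations, since we have not estimated $\varepsilon_0$. Section III applies without this reservation: at $V/U=0.08$, the vacuum ends at $\mu=-6J$ if and only if $J/U\ge1/13$.

## VII. Conclusions

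We have proved that, at strong coupling, the direct transitions seen in Ref. [4] exist exactly when the hole gap of the upper insulator is nonnegative at coexistence. We have also identified the continuous boundaries on both sides, and an interval next to the end point where the one-particle boundary of Ref. [5] is preempted by a liquid.

The closest work on the mechanism is that of Morera *et al.* [9]. They showed by perturbation theory and DMRG that superexchange inserts a liquid between a gas and a self-bound insulator in a dipolar chain. Lattice droplets have since been studied in frustrated dipolar models [14], and tricritical Mott transitions have been found in other bosonic models [15]. The present treatment covers every filling of the two-dimensional model (1), with error bounds uniform in the volume.

Three questions remain open. We have not proved off-diagonal long-range order in the liquid. At fixed $J/U$, Eq. (14) confines the MI–liquid step to a window of width $O(\varepsilon^{9/4}U)$, but does not exclude finer structure inside it; the MI–MI discontinuity is exact. Finally, we have taken Eq. (1) as given, so retardation of the Tkachenko modes is not addressed.

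## Appendix A: Details of the unitary transformation

We iterate Schrieffer-Wolff transformations, as in the stability proofs of Ref. [16]. A related method for unbounded interactions and one ground state is given in Ref. [17]. Balancing the number of excited sites against an energy denominator goes back to Kirkwood and Thomas [18]. Here two insulators, a particle band and a hole band must be decoupled together.

### Norms

An interaction $\Phi$ is a translation-invariant family of real, number-conserving matrices $\Phi_X$ in the occupation basis, indexed by connected sets $X$. Let $\|\cdot\|_1$ be the $\ell^1$ norm of a vector, or the largest absolute column sum of a matrix. With $w_X=(1+N_X)^2$, set

$$
|\Phi_X|=\|\Phi_Xw_X^{-1}\|_1,\qquad\|\Phi\|_\kappa=\sum_{X\ni0}e^{\kappa|X|}|\Phi_X| .
$$

For an antisymmetric generator $A$, the norm $\|A\|^\circ_\kappa$ uses $\|A_X\|_1$ in place of $|A_X|$. Up to an affine function of $N$, we have $H=H_0+W$, where $W$ contains the bond terms. For $\kappa\le2$, $\|H_0\|_\kappa\le C$ and $\|W\|_\kappa\le C\varepsilon$.

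For overlapping sets, assign $[\Phi_Y,A_X]$ to $X\cup Y$. Both factors commute with $w_{X\cup Y}\ge w_Y$, so this term has norm at most $2|\Phi_Y|\,\|A_X\|_1$. Summing over overlaps costs a factor $|X|+|Y|$, which is absorbed by lowering $\kappa$. Applying this $k$ times to $\mathrm{ad}\,\Phi=[\Phi,A]$ gives

$$
\|\mathrm{ad}^k\Phi\|_{\kappa-\sigma}\le\left(2k\|A\|_\kappa^\circ/\sigma\right)^k\|\Phi\|_\kappa .
\tag{A1}
$$

For $|X|\ge2$, let $\Pi_X$ project on the low configurations that equal a common value $g'\in\{g,g+1\}$, apart from at most one *exceptional* site. For $|X|\le3$ these are all the low configurations.

Call a symmetric term *reduced* if it commutes with $\Pi_X$ and annihilates both uniform low configurations. A symmetric term commuting with $\Pi_X$ already has these two configurations as eigenvectors. It becomes reduced after subtracting an affine function of $N_X$, at the cost of a factor $C|X|^2$ in norm. By translation invariance, the subtracted terms add up to an affine function of $N$, which we set aside.

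### The linear equation

Let $R$ be symmetric, and let $D$ be reduced with

$$
d=\sum_{Y\ni0}|Y|^3e^{\kappa|Y|}|D_Y|
$$

sufficiently small. We seek $A_X=Q_X-Q_X^T$, with $Q_X=(1-\Pi_X)Q_X\Pi_X$, such that every term of $R+[H_0+D,A]$ commutes with its projector.

Write $H_{0,X}=\sum_{i\in X}h_i$. By number conservation, the range of $Q_X$ involves no low configuration, so $H_{0,X}\ge1$ there. For $v_X=H_{0,X}Q_X$, the condition reads

$$
v_Z=-(1-\Pi_Z)\left(R_Z+[D,A]_Z\right)\Pi_Z .
\tag{A2}
$$

We solve it in the norm

$$
\|v\|_*=\frac1M\sum_Xe^{\kappa|X|}\sum_{\mathbf n\in\Pi_X}\omega_X(\mathbf n)\,\|v_X\mathbf n\|_1 ,
$$

where $\omega_X=|X|$ on uniform configurations and $\omega_X=1$ otherwise. Two estimates are needed. Since $D_Y$ annihilates the configuration identically equal to $g'$, any configuration $\mathbf n'$ obeys

$$
\|D_Y\mathbf n'\|_1\le C|Y|^2|D_Y|\sum_{y\in Y}(n'_y-g')^2 .
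\tag{A3}
$$

If $\mathbf n'$ occurs in $Q_X\mathbf n$, number conservation gives

$$
\sum_{y\in X}(n'_y-g')^2\le2H_{0,X}(\mathbf n')+1\le3H_{0,X}(\mathbf n').
\tag{A4}
$$

For $\mathbf n\in\Pi_{X\cup Y}$, we have $[D_Y,A_X]\mathbf n=D_YQ_X\mathbf n-Q_XD_Y\mathbf n$. Fix $X$, and sum the norms of these vectors over $Y$ and $\mathbf n$ with weight $e^{\kappa|Y|}\omega_{X\cup Y}$. There are three contributions.

1. **$D_YQ_X\mathbf n$, with no exceptional site outside $X$.** Here $\omega_{X\cup Y}\le|Y|\omega_X$. By Eqs. (A3) and (A4), each column of $Q_X$ contributes at most $Cd\,\omega_X\|v_X\mathbf n\|_1$.

2. **$D_YQ_X\mathbf n$, with the exceptional site in $Y\setminus X$.** Only a uniform column of $Q_X$ occurs, and the site has at most $|Y|$ positions. It adds $1$ to the sum in Eq. (A3). Summing this over the sets $Y$ meeting $X$ gives a factor $|X|=\omega_X$, so the same bound holds.

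3. **$Q_XD_Y\mathbf n$.** This vanishes unless $Y$ contains an exceptional site, which $D_Y$ can only move within $Y$. By symmetry of $D_Y$, the total amplitude into each final position is at most $C|Y|^2|D_Y|$. A given final position in $X$ must belong to $Y$, so the sum over $Y$ gives $Cd$ times the norm of that column. Final positions outside $X$ give $Cd|X|$ times the norm of a uniform column.

For $|X|=2$, a column can belong to both values of $g'$, which costs a factor of two.

The part of Eq. (A2) linear in $v$ therefore has norm at most $Cd\le1/2$. The solution is unique, and hence translation invariant. The source term has norm at most $C\sum_{X\ni0}|X|^2e^{\kappa|X|}|R_X|$. Since $\|A_X\|_1\le\sum_{\mathbf n}\|v_X\mathbf n\|_1$, solving at exponent $\kappa-\sigma$ gives

$$
\|A\|^\circ_{\kappa-2\sigma}\le C\sigma^{-3}\|R\|_\kappa .
\tag{A5}
$$

### Iteration

Start from $D_0=0$ and $R_0=W$. Put $\kappa_j=1+2^{-j}$, $\sigma_j=2^{-j-3}$ and $r_j=\|R_j\|_{\kappa_j}$. Let $d_j$ be the value of $d$ for $D_j$ at $\kappa_j$.

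At step $j$, solve Eq. (A2) and conjugate by $\exp\sum_XA_{j,X}$. Take $D_{j+1}-D_j$ to be the reduced form of $R_j+[H_0+D_j,A_j]$. What remains is

$$
R_{j+1}=[R_j,A_j]+\sum_{k\ge2}\frac{\mathrm{ad}^k(H_0+D_j+R_j)}{k!}.
$$

As long as $d_j$ and $\sigma_j^{-4}r_j$ are small, Eqs. (A1) and (A5) give

$$
r_{j+1}\le C\sigma_j^{-8}r_j^2,\qquad d_{j+1}\le d_j+C\sigma_j^{-9}r_j .
$$

By induction, $r_j\le(C\varepsilon)^{2^j}$ and $d_j\le C\varepsilon$, uniformly in $L$. Each sector of fixed $N$ is finite dimensional, and the product of the rotations converges there to an orthogonal matrix $\mathcal U$. Thus $\mathcal U^TH\,\mathcal U$ equals $H_0+\sum_XD_X$ plus an affine function of $N$, with $D$ reduced.

Split each bond term as $W=W_d+W_o$, into parts diagonal and off-diagonal with respect to $\Pi$. The first step gives $[H_0,A_0]=-W_o$. Since $[H_0,A_1]$ is off-diagonal and $[D_1,A_1]=O(\varepsilon^3)$, we obtain $D=D^{(1)}+D^{(2)}+D^{(3)}$, where:

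- $D^{(1)}$ is the reduced form of $W_d$.
- $D^{(2)}$ is the reduced block-diagonal part of $[W_d,A_0]+\frac12[W_o,A_0]$, supported on at most three sites.
- $D^{(3)}$ is reduced and satisfies $\sum_{X\ni0}e^{|X|}|D_X^{(3)}|\le C\varepsilon^3$.

The commutator $[W_d,A_0]$ has no matrix elements between low configurations. The low block of $D^{(2)}$ is therefore $O(J^2)$. Before the affine subtraction, its sum is the usual second-order operator $-W_oH_0^{-1}W_o$, whose expectation per site in $\Psi_x$ is Eq. (9).

### Identification of the coefficients

In each of the four sectors in Eq. (2), the low states of zero momentum span one dimension. They are eigenvectors of $H_0+\sum_XD_X$, with eigenvalue $O(\varepsilon)$. In these sectors $\sum_y(n_y-g')^2\le2H_0+1$, so Eq. (A3) and the Schur test give $\sum_XD_X\ge-C\varepsilon(H_0+1)$. All other zero-momentum eigenvalues are thus at least $1-C\varepsilon$.

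Sector ground states have zero momentum, so they are these four vectors. The affine part is therefore $E(gM)+\mu_*(N-gM)$. The particle and hole eigenvalues of $\sum_XD_X$ are $6a_p$ and $6a_h$.

Each term on a set $Z$ is computed from terms on subsets of $Z$. It is independent of $L$ when $|Z|<L/2$, and larger sets contribute exponentially little. The construction and its norm bounds also hold for complex $J$ and $V$, since they use only transposes. Hence $\mu_*$, $a_p$ and $a_h$ converge uniformly near the origin to analytic functions.

## Appendix B: Bound on the remainder

### A local inequality

Let $X$ be connected, with $n$ sites, and let $K_X$ be the part of $K$ inside $X$. Let $\mathcal S$ project on the permutation-symmetric low vectors $|k\rangle$, where $k=\sum_{i\in X}s_i$. Let $Y$ be any indicator function of the three $s_i$ on a triangle in $X$, and let $\mathcal Z_Y$ project on those $|k\rangle$ that $Y$ annihilates. Then

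$$
1-\mathcal S\le H_{0,X}+2n^4K_X,\qquad 1-\mathcal Z_Y\le Cn^7(H_{0,X}+K_X+Y).
\tag{B1}
$$

Indeed, every permutation $\pi$ of $X$ is a product of at most $n^2$ bond exchanges. Hence $\|\psi-\pi\psi\|^2\le2n^4\langle K_X\rangle$. Averaging over $\pi$, and bounding the non-low part by $H_{0,X}$, proves the first inequality. Next, $\mathcal SY\mathcal S$ is diagonal in $k$, with nonzero entries at least $n^{-3}$. Thus $\mathcal S-\mathcal Z_Y\le n^3\mathcal SY\mathcal S\le2n^3(Y+1-\mathcal S)$, which proves the second.

Let $\Xi$ project on the four vectors with $k=0,1,n-1,n$. If $Y$ is one triangle's contribution to $T_1$ or to $T_2$, then $\mathcal Z_Y\le\Xi$. In either case Eq. (B1) bounds $1-\Xi$.

### First order

On low configurations,

$$
D^{(1)}_{ij}=\tau(1-P_{ij})+(V/2-\tau)(s_i-s_j)^2 .
$$

Both sides commute with $\Pi_{ij}$. For any real symmetric term, the Schur test gives $\pm\Phi_X\le|\Phi_X|w_X$, and $w_X\le C|X|^2(1+H_{0,X})$. The difference between the two sides therefore sums to an operator bounded by $C\varepsilon H_0$. The non-low block of $D^{(2)}$ is bounded in the same way.

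### Higher orders

Let $D_X$ now denote a term of $D^{(3)}$, or the low block of a term of $D^{(2)}$. Let $r^p_X(i)$ and $r^h_X(i)$ be the row sums of its one-particle and one-hole matrices. Summing over the six triangles $ijl$ at site $i$, define

$$
O_i^p=\tfrac16\sum s_i(1-s_j)(1-s_l),\qquad O_i^h=\tfrac16\sum(1-s_i)s_js_l .
$$

On one-particle states, $O_i^p$ indicates that the particle is at $i$. It vanishes on one-hole and uniform states. The operator $O_i^h$ behaves conversely. Let $X^+$ be $X$ together with its neighbors. Then

$$
\mathcal B_X=D_X-\sum_{i\in X}\left[r_X^p(i)\,O_i^p+r_X^h(i)\,O_i^h\right]
$$

annihilates the range of $\Xi$ on $X^+$, so $\mathcal B_X=(1-\Xi)\mathcal B_X(1-\Xi)$.

We have $\sum_iO_i^p=T_1/6$ and $\sum_iO_i^h=T_2/6$. Also, summing the row sums over all $X\ni i$ gives the zero-momentum eigenvalue. Together with the first-order terms, the subtracted operators therefore add up exactly to $\tau K+a_pT_1+a_hT_2$. It remains to bound $\sum_X\mathcal B_X$.

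For the terms from $D^{(3)}$, we have $|\mathcal B_X|\le C|X|^3|D_X|$. Since $\Xi$ commutes with $w_{X^+}$, the Schur test gives

$$
\pm\mathcal B_X\le C|X|^5|D_X|\left(1-\Xi+H_{0,X^+}\right).
$$

By Eq. (B1) and the exponential decay in $|X|$, these terms sum to at most $C\varepsilon^3(H_0+K+T_k)$, for either $k=1$ or $k=2$.

For the second-order terms, $\mathcal B_X$ has operator norm $O(J^2)$ and is a sum of number-conserving operators on at most three sites. Its expectation in $\Psi_x$ is therefore a polynomial of degree at most three. With $n=|X^+|$, this polynomial equals

$$
\sum_{k=2}^{n-2}\binom nk x^k(1-x)^{n-k}\langle k|\mathcal B_X|k\rangle .
$$

It is divisible by $x^2(1-x)^2$, so it vanishes identically. This justifies reading the second-order coefficients from Eqs. (9) and (10). It also shows that $\mathcal S\mathcal B_X\mathcal S=0$. For any $\eta>0$, we then have

$$
|\langle\mathcal B_X\rangle|\le CJ^2\,\|(1-\mathcal S)\psi\|\,\|(1-\Xi)\psi\|\le\eta J\langle1-\mathcal S\rangle+C\eta^{-1}J^3\langle1-\Xi\rangle .
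$$

Apply Eq. (B1), sum over $X$, and choose the constant $\eta$ small. The total is at most $(\tau/2)K+CJH_0+CJ^3(K+T_k)$. Adding the three orders proves Eqs. (7) and (8).
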